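\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vt}{\vartheta}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\thispagestyle{empty}

\begin{center}
{\Large Self-Dual Superstring in Six Dimensions with $c=6$}

\vspace{.3in}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{.6in}

\begin{center}
\textbf{Abstract}
\end{center}
\begin{quotation}
\noindent Schwarz's free superstring with $(2,0)$ supersymmetry in six dimensions has a density of states with $c=12$, twice the value required by black-hole entropy. We determine every value of $c$ that can occur when the light-cone Green--Schwarz string is completed, by an additional sector, to a unitary Lorentz-invariant free theory with the same massless tensor multiplet. The value $c=6$ occurs. The additional sector then has only polynomially many states, and the spectrum can agree with Schwarz's up to any prescribed mass. If the R-symmetry is preserved, the minimum is exactly $15/2$. The minimum is also found for each closed subgroup of the chiral R-symmetry group. The additional sector is not required to be a local world-sheet field theory.
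\end{quotation}

\newpage

Self-dual strings in six dimensions arise from three-branes wrapped on two-cycles of $K3$~\cite{witten} and from membranes ending on five-branes~\cite{strominger}. Dijkgraaf, Verlinde and Verlinde~\cite{dvv} described the $M$ theory five-brane by the six-dimensional Green--Schwarz string~\cite{gs} in light-cone gauge. The ground state of this string is a $(2,0)$ tensor multiplet. Its chiral degeneracy at level $N$ grows like $\exp(2\pi\sqrt{cN/6})$ with $c=6$, which gives the correct entropy for five-dimensional black holes. Its massive levels, however, are not Lorentz invariant.

Schwarz~\cite{schwarz} restored Lorentz invariance, without changing the massless states, by adding four bosons and four fermions with half-integer modes. This raises $c$ to $12$, and he left the factor of two as a puzzle. Argyres and Dienes~\cite{ad} proposed a parafermionic candidate with $c=6$. It relies on a projection that they were not able to construct, so its Lorentz invariance was not established.

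The smallest value that I know how to obtain from established supersymmetric constructions is $c=9$. (Throughout, $c$ measures the growth of the spectrum.) In the RNS formalism, six-dimensional supersymmetry requires an internal $N=4$ superconformal algebra~\cite{bd}. A single irreducible representation of that algebra~\cite{et} contributes $3$ to the growth instead of $6$. Spectra of this kind are counted in Ref.~\cite{lust}. The six-dimensional non-critical superstring~\cite{ks} also has $c=9$.

This paper determines how small $c$ can be for a free string. The requirement is the one tested in Ref.~\cite{schwarz}: the Green--Schwarz oscillators act on the Hilbert space, and the states form a unitary representation of the super-Poincar\'e algebra. We allow any additional sector, and we check all mass levels at once by using characters, as is familiar for critical strings~\cite{ct,lust}.

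Consider one chiral half of the string. Its oscillators obey
\beq
[\alpha^i_m,\alpha^j_n]=m\,\delta_{m+n,0}\,\delta^{ij},\qquad
\{S^a_m,S^b_n\}=\delta_{m+n,0}\,\delta^{ab}.
\eeq
Under the transverse rotations $SU(2)\times SU(2)$ and the R-symmetry $SU(2)_R$, they transform as $(2,2;1)$ and $(2,1;2)$. Let $x^{\pm1},y^{\pm1},r^{\pm1}$ be the eigenvalues of elements of these three groups, and set
\[
X=x+x^{-1},\qquad Y=y+y^{-1},\qquad R=r+r^{-1}.
\]
We use the same letter for a graded representation and for its character, weighted by $q^N$. Statistics is determined by spin. The Green--Schwarz Fock space is
\beq
F=(X+R)F',\qquad
F'=\prod_{n\ge1}\prod_{\pm,\pm}\frac{1+q^nx^{\pm1}r^{\pm1}}{1-q^nx^{\pm1}y^{\pm1}},
\eeq
where $X+R$ comes from the zero modes. The massive little group is $USp(4)$, whose virtual characters are the symmetric integer polynomials in $X$ and $Y$. The first excited level of $F$ is $(X+R)X(Y+R)$. It is not symmetric, which is the failure noted in Ref.~\cite{schwarz}.

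Now replace $F$ by $F\otimes W$, and let $\Gamma\subset SU(2)_R$ be the closed subgroup that we wish to preserve. We take $W$ to be a unitary representation of $SU(2)\times SU(2)\times\Gamma$, graded by a real level, with finitely many states below any level. We call $W$ a \emph{completion} if
\beq\label{def}
W=1+(Y+R)\,U,\qquad F'W=1+(Y+R)\,M ,
\eeq
where $U$ is a representation of $SU(2)\times SU(2)\times\Gamma$, $M$ is a representation of $USp(4)\times\Gamma$, and both have only positive levels.

These conditions suffice to construct the space-time generators. At zero transverse momentum, the dynamical supercharges $Q_F^{\dot a}\propto\sum_{n\ne0}\gamma^i_{\dot aa}\alpha^i_{-n}S^a_n$ transform as $(1,2;2)$ and anticommute to the level operator of $F$~\cite{dvv}. A Clifford algebra with generators in this representation has one irreducible module, with character $Y+R$. The first condition in (\ref{def}) therefore supplies operators $Q_W^{\dot a}$ with the same algebra on $W$, and $Q=Q_F+Q_W$ obeys $\{Q^{\dot a},Q^{\dot b}\}=2N\delta^{\dot a\dot b}$. At a level $N>0$, the eight operators $S_0^a$ and $Q^{\dot a}/\sqrt{2N}$ are Clifford generators in the $({\bf4};2)$ of $USp(4)\times SU(2)_R$. Their irreducible module is the massive vector multiplet
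\beq
\Lambda=(X+R)(Y+R)=({\bf5};1)+({\bf4};2)+({\bf1};3).
\eeq
Its multiplicity space has character $M_N$. By the second condition, the transverse rotations of this space extend to a unitary action of $USp(4)$ commuting with $\Gamma$.

Each massive level is thus a unitary representation of the rest-frame superalgebra, and Wigner's construction gives a unitary representation of the $(1,0)$ super-Poincar\'e algebra with mass squared proportional to $N$. In a light-cone basis, the four new generators of $USp(4)$ enter only in $J^{i-}$. The massless level is unchanged. The level-matched product of two such halves is a free closed string with $(2,0)$ supersymmetry and R-symmetry $\Gamma\times\Gamma$, whose only massless states are one tensor multiplet. Schwarz's string is the completion
\beq\label{ws}
W=\prod_{n\ge1}\prod_\pm\left(\frac{1+q^{n-1/2}y^{\pm1}}{1-q^{n-1/2}r^{\pm1}}\right)^2,
\qquad \Gamma=SU(2)_R .
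\eeq

For any completion, define
\beq
c=\limsup_{t\to0}\frac{6t}{\pi^2}\log\tr_{F\otimes W}e^{-tN}.
\eeq
Write $r=e^{i\pi\nu}$, let $\|\nu\|$ be the distance from $\nu$ to the nearest integer, and let $\nu_\Gamma$ be the maximum of $\|\nu\|$ on $\Gamma$. The result is the following.

\begin{quote}\emph{A completion with symmetry $\Gamma$ and a given finite value of $c$ exists if and only if}
\beq\label{main}
c\ \ge\ 6+6\nu_\Gamma^2 .
\eeq
\emph{It can be chosen so that its chiral degeneracy at integer level $N$ satisfies}
\beq\label{deg}
\log d(N)=2\pi\sqrt{cN/6}+O(\log N),
\eeq
\emph{its largest spin at that level is $N+O(1)$, and it coincides with (\ref{ws}) through any prescribed level. For trivial $\Gamma$ and $c=6$, one can also arrange that $\dim W_N$ is bounded by a polynomial in $N$.}
\end{quote}

If the image of $\Gamma$ in $SO(3)$ contains a rotation by $\pi$, then $\nu_\Gamma=\frac12$ and the minimum is $15/2$. This covers $SU(2)_R$ and $U(1)_R$. Otherwise the image is cyclic of odd order $\ell$, the group $\Gamma$ is finite cyclic, and the minimum is $6+\frac32(1-1/\ell)^2$.

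Let us begin with the lower bound. Introduce
\beq
\vt_0(x)=\sum_{n\in\ZZ}q^{n^2}x^{2n},\qquad
\vt_1(x)=\sum_{n\in\ZZ}q^{n^2+n}x^{2n+1}.
\eeq
Multiplying the Jacobi triple products with arguments $xr$ and $x/r$ gives
\beq\label{K}
K(x):=\vt_1(x)\vt_0(r)+\vt_0(x)\vt_1(r)=(X+R)\,k(x),
\eeq
where
\[
k(x)=\prod_{n\ge1}(1-q^n)^2\prod_{\pm,\pm}(1+q^nx^{\pm1}r^{\pm1}).
\]
Replacing $r$ by $-y$ gives
\beq\label{D}
D(x,y):=\vt_1(x)\vt_0(y)-\vt_0(x)\vt_1(y)=\frac{X-Y}{P},
\eeq
where
\[
P=\prod_{n\ge1}(1-q^n)^{-2}\prod_{\pm,\pm}(1-q^nx^{\pm1}y^{\pm1})^{-1}.
\]
Hence $F'=Pk(x)$ and $F=PK(x)$. The factor $P$ is the Fock space of six bosons in the ${\bf5}+{\bf1}$ of $USp(4)$. All the exponential growth of $F$ is therefore carried by a factor that is already covariant, and only the theta series $K(x)$ needs repair.

By (\ref{def}), $FW=X+R+\Lambda M$, and $\Lambda M$ is symmetric in $x$ and $y$. Subtracting the same equation with $x$ and $y$ interchanged, and dividing by $P$, we find
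\beq\label{ex}
K(x)W(x,y)-K(y)W(y,x)=D(x,y).
\eeq
Set $q=e^{-t}$, $x=1$ and $y=-1$. We may assume that $\tr_We^{-tN}$ is finite for all $t>0$, since otherwise $c=\infty$. Poisson summation gives, for $\epsilon=0,1$,
\beq\label{poisson}
q^{\epsilon/4}\vt_\epsilon(e^{i\pi\nu})=\sqrt{\pi/t}\,\sum_{n\in\ZZ}(-1)^{\epsilon n}e^{-\pi^2(\nu-n)^2/t}.
\eeq
Thus $D(1,-1)=2\vt_0(1)\vt_1(1)\sim2\pi/t$, whereas $K(\pm1)=O(t^{-1}e^{-\pi^2\|\nu\|^2/t})$. By unitarity, both $|W(\pm1,\mp1)|$ are at most $\tr_We^{-tN}$, for every element of $\Gamma$. Equation (\ref{ex}) then implies
\beq
\tr_We^{-tN}\ \ge\ {\rm const}\cdot e^{\pi^2\nu_\Gamma^2/t}
\eeq
for small $t$. Since $F$ contributes $6$ to $c$, this proves that (\ref{main}) is necessary.

The converse takes two steps. We first solve (\ref{ex}) with the least possible growth, allowing negative integer multiplicities. We then remove the negative multiplicities at polynomial cost.

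Some terminology is useful. For a series $f=\sum f_Nq^N$ of virtual characters, with $2N\in\ZZ_{\ge0}$, write $f_N=f_N^+-f_N^-$ for the splitting into positive and negative multiplicities, and write $f\ge0$ if all $f_N^-$ vanish. Say that $f$ has \emph{type $A$} if, for some $p$,
\beq\label{type}
\dim f_N^\pm\le{\rm const}\cdot(1+N)^pe^{2\sqrt{AN}},
\eeq
and the weights $x^jy^l$ at level $N$ satisfy $|j|+|l|\le2N+{\rm const}$. Multiplication by a series of type $0$ preserves type $A$. From now on $A=\pi^2\nu_\Gamma^2$.

Try
\beq
V(y)=h_0\vt_0(y)+h_1\vt_1(y),
\eeq
where $h_0=1+O(q)$ and $h_1=O(q)$ are power series in virtual characters of $\Gamma$. Direct substitution shows that $V$ satisfies (\ref{ex}) exactly when
\beq\label{bez}
h_0\,\vt_0(r)-h_1\,\vt_1(r)=1.
\eeq
We need a solution of type $A$. When $\nu_\Gamma=\frac12$ there is an explicit one,
\beq\label{expl}
h_1=0,\qquad
h_0=\frac1{\vt_0(r)}=\prod_{n\ge1}\frac1{(1-q^{2n})(1+q^{2n-1}r^2)(1+q^{2n-1}r^{-2})}.
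\eeq
The sums of the absolute values of its weight multiplicities are the coefficients of $1/\vt_0(i)$. This function is $O(e^{\pi^2/4t})$ by (\ref{poisson}), so the choice $t=\sqrt{A/N}$ bounds the $N$th coefficient by ${\rm const}\cdot e^{2\sqrt{AN}}$. The irreducible representations at level $N$ have dimension at most $2N+1$, and (\ref{type}) follows.

When $\nu_\Gamma<\frac12$, the solution (\ref{expl}) grows too fast. Already at $r=1$, for example, $\vt_0$ is exponentially small near $q=-1$. But $\vt_1$ is not small there, so a better solution should use both terms of (\ref{bez}). This is a corona problem, and we treat it by H\"ormander's $\bar\partial$ method~\cite{horm1}.

Fix an element of the finite group $\Gamma$, and regard $\vt=(\vt_0(r),\vt_1(r))$ as a holomorphic function on the disc $|q|<1$. It has no zeros, by the product in (\ref{expl}). To estimate it near the boundary, write $q=e^{-s}=e^{2\pi i\tau}$ with $|\re\tau|\le\frac12$ and $t=\re s\le1$, and put $v=\im\tau$. The index-one theta functions
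\[
\Theta_\epsilon(\tau,z)=\sum_{n\equiv\epsilon\ ({\rm mod}\ 2)}e^{\pi i\tau n^2/2+2\pi inz}
\]
reduce to $q^{\epsilon/4}\vt_\epsilon(r)$ at $z=\nu/2$. Their standard transformation law says that
\[
v^{1/2}e^{-4\pi(\im z)^2/v}\left(|\Theta_0|^2+|\Theta_1|^2\right)
\]
is invariant under $SL(2,\ZZ)$, where a matrix with bottom row $(m,d)$ sends $z$ to $z'=z/(m\tau+d)$.

Choose the matrix that maps $\tau$ to a point $\tau'$ of the usual fundamental domain. We may take $m\ge1$, and $v'=\im\tau'$ satisfies
\beq\label{vp}
\frac{\sqrt3}2\le v'=\frac v{|m\tau+d|^2}\le\frac{2\pi}{m^2t}.
\eeq
Since $\im z'=-m\nu v'/2$, the $n$th term of $e^{-2\pi(\im z')^2/v'}\Theta_\epsilon(\tau',z')$ has modulus $e^{-\pi v'(n-m\nu)^2/2}$. The sum of these moduli is at most a constant times the largest one. The largest term cannot be cancelled, because the other terms of the same parity have total relative size at most $2\sum_{j\ge1}e^{-\pi v'j^2}<\frac12$. Therefore, up to factors bounded above and below,
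\beq\label{est}
|\vt|\asymp(v'/v)^{1/4}\exp\left(-\tfrac\pi2v'\|m\nu\|^2\right).
\eeq
The prefactor lies between $1$ and ${\rm const}\cdot t^{-1/2}$. Also $\|m\nu\|\le\nu_\Gamma$, because $\Gamma$ is a group.

Let $\delta=1-|q|$, and let $\lesssim$ denote an inequality up to a constant times a power of $1/\delta$. Define
\beq
E(q)=\exp\left(\frac{\pi^2\|\nu\|^2}2\,\frac{1+q}{1-q}\right),\qquad
g=(g_0,g_1)=E\cdot\big(\vt_0(r),-\vt_1(r)\big).
\eeq
Then $1\le|E|\le e^{A/\delta}$ and $\log|E|=\pi^2\|\nu\|^2\re(1/s)+O(1)$. There are two regions to consider.

If $\im(-1/\tau)=2\pi\re(1/s)\ge1$, we can take $(m,d)=(1,0)$. The factor $E$ then cancels the exponential in (\ref{est}), so $|g|\lesssim1$ and $1/|g|\lesssim1$.

If $\im(-1/\tau)<1$, then $E$ is bounded and $|g|\lesssim1$. In this region $m=1$ forces $v'\le v/|\tau|^2<1$, while $m\ge2$ gives $\frac\pi2v'\|m\nu\|^2\le A/4t$ by (\ref{vp}). Since $t\ge\delta$, in either case $1/|g|\lesssim e^{A/4\delta}$.

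Combining the two regions, and using Cauchy's estimate for $g'=dg/dq$, we have on the whole disc
\beq\label{gb}
|g|+|g'|\lesssim1,\qquad \frac{|E|}{|g|}+\frac{|E|}{|g|^3}\lesssim e^{A/\delta}.
\eeq

For any function $u$, the pair
\beq
h_0=\frac{E\bar g_0}{|g|^2}-ug_1,\qquad h_1=\frac{E\bar g_1}{|g|^2}+ug_0
\eeq
satisfies $h_0g_0+h_1g_1=E$, which is (\ref{bez}). The pair is holomorphic provided that
\beq\label{dbar}
\frac{\partial u}{\partial\bar q}=\frac{E\;\overline{(g_0'g_1-g_0g_1')}}{|g|^4}.
\eeq
The right side is $\lesssim e^{A/\delta}$ by (\ref{gb}). We now use the following case of H\"ormander's theorem~\cite[Theorem 4.4.2]{horm2}: if $\varphi$ is subharmonic on the unit disc and $f\in L^2(e^{-\varphi})$, then $\partial u/\partial\bar q=f$ has a solution $u\in L^2(e^{-\varphi})$. The weight
\[
\varphi=2A/\delta+p\log(1/\delta)
\]
is an increasing convex function of $|q|$, and hence subharmonic. For large $p$ the theorem applies to (\ref{dbar}). After a further increase of $p$, it yields holomorphic $h_0,h_1\in L^2(e^{-\varphi})$.

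The weight is radial, so the Taylor coefficients of $h_\epsilon$ obey
\[
|h_{\epsilon,N}|^2\int|q|^{2N}e^{-\varphi}\,d^2q\le{\rm const}.
\]
For large $N$, the annulus $1/N\le\delta-\sqrt{A/N}\le2/N$ contributes at least ${\rm const}\cdot N^{-p-1}e^{-4\sqrt{AN}}$ to the integral. The coefficients therefore have the growth allowed by (\ref{type}).

They must still be made integral. Carry out this construction for each element of $\Gamma$, and write the result as
\beq\label{sigma}
h_0=\frac1{\vt_0(r)}+\sigma\,\vt_1(r),\qquad h_1=\sigma\,\vt_0(r).
\eeq
This solves (\ref{bez}) for every power series $\sigma$. Each coefficient $\sigma_N$ is a function on the finite abelian group $\Gamma$, and we expand it in irreducible characters. The series $\vt_0(r)^{\pm1}$ and $\vt_1(r)$ have integer expansions. Replacing the expansion coefficients of $\sigma$ by their real parts therefore does the same to $h_0$ and $h_1$, and preserves the bound. Next round these coefficients to the nearest integers, and set $\sigma_0=0$. The change in $\sigma$ has bounded coefficients, so by (\ref{sigma}) the changes in $h_0$ and $h_1$ grow only polynomially. We now have an integral solution of (\ref{bez}) of type $A$ for every $\Gamma$.

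Let us find the virtual representations $U$ and $M$ that belong to $V$. Equation (\ref{bez}) says that $V(-r)=1$, so $V=1+(Y+R)U$ with $U=O(q)$. If $\chi_j$ is the $SU(2)$ character of dimension $j+1$, then
\beq\label{chi}
\vt_\epsilon(y)=\sum_{j\ge0,\ j\equiv\epsilon\ ({\rm mod}\ 2)}q^{\lfloor j^2/4\rfloor}(1-q^{j+1})\chi_j(y)
\eeq
and
\[
\frac{\chi_j(y)-\chi_j(-r)}{Y+R}=\sum_{l=0}^{j-1}\chi_l(y)\chi_{j-1-l}(-r).
\]
It follows that $U$ has type $A$. Since $K(-r)=0$, it also follows that $k$ has type $0$. Next define
\beq
L=\frac{V(x)k(y)-k(x)V(y)}{X-Y}=O(q).
\eeq
By Weyl's formula, $[\chi_{j+1}(x)\chi_l(y)-\chi_l(x)\chi_{j+1}(y)]/(X-Y)$ is the irreducible $USp(4)$ character with highest weight $(j,l)$, for $j\ge l\ge0$. Its dimension is polynomial in $j$ and $l$. Hence $L$ is a series of virtual $USp(4)\times\Gamma$ characters of type $A$. Using (\ref{D}) and then (\ref{ex}),
\begin{align*}
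(Y+R)PL&=\frac{V(x)K(y)-(Y+R)k(x)V(y)}{D}\\
&=\frac{(X-Y)k(x)V(y)-D}{D}=F'V-1 .
\end{align*}
Thus $V$ satisfies both equations in (\ref{def}), with $M=PL$, except that multiplicities may be negative.

To remove the negative ones, we add a solution of the homogeneous form of (\ref{ex}). For any series $\Sigma$ of virtual $USp(4)\times\Gamma$ characters with positive levels, the replacement
\beq\label{shift}
V\to V+K(y)\Sigma,\qquad U\to U+k(y)\Sigma,\qquad L\to L+k(x)k(y)\Sigma
\eeq
preserves both equations. The series $k$ has negative coefficients, so a large positive $\Sigma$ does not automatically help. The remedy is the multiplier
\[
G=\frac{\Lambda^2}{(1-q)^{12}},
\]
which has type $0$. I claim that
\beq\label{pos}
k(y)\,G-1\ge0,\qquad k(x)k(y)\,G-1\ge0,
\eeq
the first as a character of $SU(2)\times SU(2)\times SU(2)_R$ and the second as a character of $USp(4)\times SU(2)_R$.

Both products begin with $\Lambda^2$, which contains a singlet because $\Lambda$ is self-conjugate. It is therefore enough to show that the products are nonnegative. The first equals $\Lambda(X+R)K(y)/(1-q)^{12}$, and $K(y)/(1-q)^2\ge0$ by (\ref{K}) and (\ref{chi}). The second equals $\Lambda K(x)K(y)/(1-q)^{12}$, where
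\beq
K(x)K(y)=\sum_{\lambda\in(\ZZ+\frac12)^4}q^{(\lambda^2-1)/2}\,
(xr)^{\lambda_1}(x/r)^{\lambda_2}(yr)^{\lambda_3}(y/r)^{\lambda_4}.
\eeq
This is a series of virtual $Spin(8)$ characters, pulled back to $USp(4)\times SU(2)_R$ by the homomorphism under which the vector becomes $({\bf4};2)$. We decompose it by the computation that is standard for level-one affine characters~\cite{kac}. With $\rho$ the Weyl vector of $Spin(8)$, the multiplicity of the representation with highest weight $\lambda\in(\ZZ+\frac12)^4$ is
\beq
\sum_w{\rm sgn}(w)\,q^{(|\lambda+\rho-w\rho|^2-1)/2}
=q^{(\lambda^2-1)/2}\prod_{\alpha>0}\left(1-q^{(\lambda+\rho,\alpha)}\right).
\eeq
The equality follows from $|\lambda+\rho-w\rho|^2=\lambda^2+2(\lambda+\rho,\rho-w\rho)$ and the Weyl denominator identity. There are twelve positive roots, and each $(\lambda+\rho,\alpha)$ is a positive integer. Division by $(1-q)^{12}$ thus leaves a polynomial with nonnegative coefficients. This proves (\ref{pos}).

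Now choose at each level a representation $C_N$ of $USp(4)\times\Gamma$ that contains $L_N^-$ and whose restriction contains $U_N^-$. For the latter purpose, each $\chi_j(x)\chi_l(y)$ can be embedded in the $USp(4)$ representation of highest weight $(\max(j,l),\min(j,l))$. This costs only a polynomial factor, so $C=\sum C_Nq^N$ can be taken of type $A$. Apply (\ref{shift}) with $\Sigma=GC$. By (\ref{pos}), the new $U$ is at least $U+C\ge0$ and the new $L$ is at least $L+C\ge0$. Since $P\ge0$,
\beq\label{final}
W=V+K(y)\,G\,C
\eeq
is a completion of type $A$. It saturates (\ref{main}). When $\Gamma$ is trivial, $A=0$ and it has polynomial growth.

The construction can be made to agree through a level $N_0$ with any given completion $W^*$ whose levels lie in $\frac12\ZZ$, such as (\ref{ws}). Subtracting the equations (\ref{def}) for $W^*$ and $V$ gives $Pk(x)(U^*-U)=M^*-PL$. The series $k$ and $P$ begin with $1$ and are invertible, so
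\[
\Sigma^*=\frac{U^*-U}{k(y)}=\frac{M^*/P-L}{k(x)k(y)}
\]
is a series of virtual $USp(4)\times\Gamma$ characters, and $W^*=V+K(y)\Sigma^*$. First apply (\ref{shift}) with the truncation of $\Sigma^*$ to levels $N\le N_0$. This preserves the type.

Next factor $P=P_1P_2$, where $P_1$ contains the finitely many oscillators with $n\le N_0$ and so has type $0$. Through level $N_0$ we now have $U=U^*$ and $P_1L=M^*$, and these are nonnegative. Choose $C$ as before, but with $P_1L$ in place of $L$. It then starts above level $N_0$, so (\ref{final}) agrees with $W^*$ through that level. Moreover,
\[
M=P_2\big(P_1L+P_1k(x)k(y)GC\big)\ge P_2\,(P_1L+C)\ge0 .
\]

Finally, for any $c$ allowed by (\ref{main}), put $A'=\pi^2(c-6)/6$ and add $\lceil e^{2\sqrt{A'N}}\rceil$ singlets to $C_N$ at each integer $N>N_0$. Then $W$ has type $A'$ and has at least this many states at those levels. We have $\log\dim F_N=2\pi\sqrt N+O(\log N)$, and the maximum over $n$ of $2\pi\sqrt{N-n}+2\sqrt{A'n}$ is $2\pi\sqrt{cN/6}$. This gives (\ref{deg}). The bound on weights in the definition of type limits the spin to $N+O(1)$, and the oscillators $\alpha_{-1}^i$ reach spin $N$. The proof is complete.

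One can also see why additional free oscillators lead to $c=12$. Suppose that $W$ is the Fock space of finitely many real free fields without zero modes, with bosons in tensor representations and fermions in spinor representations. Setting $x=y=-1$ and $r=1$ in (\ref{def}) shows that the supertrace of $W$ is $1$, so bosons and fermions are equal in number. Irreducible spinor representations of $SU(2)\times SU(2)$ are pseudoreal, so this number is a multiple of four. It is not zero, since $W=1$ is not a completion. Hence $c\ge12$, and Schwarz's choice is minimal among free fields.

The completions (\ref{final}) are not unique, and their generators $J^{i-}$ are defined one mass level at a time. I do not claim that they come from a local world-sheet action, that they are modular invariant, or that they admit consistent interactions. The lower bound, on the other hand, applies to every completion, whether or not it has these properties.

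Let us return to black-hole entropy. In the counting of Ref.~\cite{dvv}, the entropy for a primitive charge vector is $\log d(N)$ to leading order, with $N$ fixed by level matching. By (\ref{deg}), a completion with $c=6$ gives the same leading answer as the Green--Schwarz string. The factor of two is therefore not forced by Lorentz invariance, supersymmetry and unitarity. In the five-brane interpretation, however, the R-symmetry is part of the space-time rotation group. If even its $\ZZ_4$ subgroup is preserved, then $c\ge15/2$, and the formula $2\pi\sqrt{cN/6}$ exceeds the black-hole entropy by a factor of at least $\sqrt5/2$. A free string built on the Green--Schwarz oscillators can have any two of Lorentz invariance, R-symmetry and $c=6$, but it cannot have all three.

\end{document}
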